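\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\dd}{{\, \mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\jap}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Exponential moments without polynomial moments]{Exponential
  moments in the Boltzmann equation without polynomial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorems of Alonso, Ca\~nizo, Gamba and
  Mouhot on exponential moments for the spatially homogeneous
  Boltzmann equation with kernel $|v-v_*|^\beta b(\cos\theta)$, where
  $\beta\in(0,2]$ and $b$ is integrable on the sphere. The equation is
  tested against one function, the product of $1+|v|^2$ and a
  truncated exponential. The same pointwise estimate gives creation
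  and propagation, for all times at once. The proof needs no series
  expansion, no bound on polynomial moments beyond mass and energy,
  and no approximation of the solution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the tails of solutions $f=f(t,v)\ge0$ of the
spatially homogeneous Boltzmann equation
\begin{equation}
  \label{eq:Boltzmann}
  \partial_t f = Q(f,f), \qquad f(0,\cdot)=f_0,
\end{equation}
where $t\ge0$, $v\in\R^d$ and $d\ge2$. The collision operator is
\[
  Q(f,f)(v) := \int_{\R^d\times\Sph} |v-v_*|^\beta\, b(\cos\theta)\,
  (f'f'_* - ff_*) \dd v_* \dd\sigma .
\]
Here $f_*$, $f'$, $f'_*$ are the values of $f$ at $v_*$ and at
\[
  v' := \frac{v+v_*}{2}+\frac{|v-v_*|}{2}\,\sigma, \qquad
  v'_* := \frac{v+v_*}{2}-\frac{|v-v_*|}{2}\,\sigma,
\]
and $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$. We work with hard
potentials and angular cut-off: for a fixed unit vector $e_1$,
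\begin{equation}
  \label{eq:kernel}
  0<\beta\le2, \qquad b\ge0, \qquad
  0<\int_{\Sph} b(e_1\cdot\sigma)\dd\sigma<+\infty .
\end{equation}
Dividing $b$ by this integral and multiplying $f$ by it, we may and do
assume that it equals $1$. We write $\jap{v}^2:=1+|v|^2$ and
\[
  m_p := \int_{\R^d} f(t,v)\,|v|^p \dd v, \qquad m:=m_0+m_2 .
\]
By an \emph{energy-conserving solution} we mean a non-negative
$f\in C([0,+\infty);L^1)$ whose mass $m_0>0$ and energy $m_2$ are
finite and constant in time, and which satisfies
\eqref{eq:Boltzmann} in time-integrated form in $L^1$. This makes
sense because $|v-v_*|^\beta\le\jap{v}^2\jap{v_*}^2$, so that $Q$ is a
bounded quadratic map from $L^1(\jap{v}^2)$ to $L^1$. For the
existence and uniqueness of such solutions see \cite{MW,LM}; we use
neither.

\medskip

\noindent {\bf Main results.} The study of moments for
\eqref{eq:Boltzmann} rests on inequalities going back to Povzner
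\cite{Pov}, from which the creation of polynomial moments was derived
in \cite{Des,Wen,MW}. Bobylev \cite{Bob} proved that Gaussian moments
propagate, by estimating $m_p$ inductively in $p$ and summing a
series. His method was extended in \cite{BGP,GPV}, and it gave the
creation of exponential moments of order $\beta/2$ in \cite{MM,Mou}.
The order $\beta$ was reached by Lu and Mouhot \cite{LM} and by Alonso,
Ca\~nizo, Gamba and Mouhot \cite{ACGM}. The latter replaced the
induction by a differential inequality for the partial sums of the
series. Theirs is the simplest proof we know of, and later treatments
such as \cite{TAGP,Fou,AG} also proceed by summing polynomial moments.

We prove the two theorems of \cite{ACGM} under the same hypotheses and
with the same dependence of the constants. The argument gives an
additional factor $\jap{v}^2$ in the conclusions.

\begin{thm}[Creation of exponential moments]
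  \label{thm:creation}
  Under \eqref{eq:kernel}, every energy-conserving solution of
  \eqref{eq:Boltzmann} satisfies
  \[
    \int_{\R^d} f(t,v)\,\jap{v}^2
    \exp\big(a\min\{t,1\}|v|^\beta\big)\dd v \le C
    \quad\text{for all } t\ge0,
  \]
  with $C,a>0$ determined by $b$, $\beta$, $m_0$ and $m_2$.
\end{thm}

\begin{thm}[Propagation of exponential moments]
  \label{thm:propagation}
  Under \eqref{eq:kernel}, consider an energy-conserving solution of
  \eqref{eq:Boltzmann} such that
  \begin{equation}
    \label{eq:initial}
    \int_{\R^d} f_0(v)\exp\big(a_0|v|^s\big)\dd v\le C_0
  \end{equation}
  for some $s\in[\beta,2]$ and $a_0,C_0>0$. Then
  \[
    \int_{\R^d} f(t,v)\,\jap{v}^2\exp\big(a|v|^s\big)\dd v\le C
    \quad\text{for all } t\ge0,
  \]
  with $C,a>0$ determined by $b$, $\beta$, $m_0$, $m_2$, $a_0$ and
  $C_0$.
\end{thm}

The proof in \cite{ACGM} uses a sharp Povzner lemma whose constants
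tend to zero with the order, a binomial inequality, a convolution
estimate for the partial sums, and the creation and propagation of
polynomial moments. The last of these is justified on approximate
solutions, which brings in the uniqueness theorem. We need none of
these steps, because of two choices.

First, the test function is $\jap{v}^2W(|v|)$ with $W$ non-decreasing.
For such functions a sufficient Povzner inequality follows from the
fact that the slower outgoing particle carries at most half of the
energy and, on average, at least a fixed fraction of it
(Section~\ref{sec:povzner}). No convexity is involved, so $W$ may be
cut off at a constant height. Second, we put the integrating factor
into $W$ \emph{before} cutting it off. Every positive term in the
evolution then vanishes where the cut-off is active, and elsewhere the
terms can be compared pointwise in $v$ (Section~\ref{sec:proof}). The
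appendix justifies the one differentiation that is needed.

Several ingredients are borrowed. The continuity argument for a single
truncated functional, in which collisions absorb the time derivative
of the weight, is the scheme of \cite{ACGM}. The convolution estimate
there is the series form of the submultiplicativity that we use in
\eqref{eq:submult}. Angular averaging comes from \cite{Bob,BGP}, and
the time profile $1-e^{-Kt}$ appears in \cite{LM}. Test functions that
are affine in $|v|^2$ at infinity, and so are admissible by
conservation of energy, are used in \cite{MW}. Exponential weights have
also been handled without expansion in other settings: see \cite{EP},
where $\min\{e^{a|v|^2},N\}$ is used for a linear thermal bath, and
\cite[Appendix A]{Liu} for Kac's particle system with soft potentials.
No result from these papers is assumed below.

\section{A Povzner lemma for monotone weights}
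\label{sec:povzner}

For $v,v_*\in\R^d$ we set $\rho:=(|v|^2+|v_*|^2)^{1/2}$. The function
$b$ enters the proof only through the number
\[
  \kappa := \frac12\,\min_{\omega\in\Sph}\int_{\Sph}
  \big(1-|\omega\cdot\sigma|\big)\,b(e_1\cdot\sigma)\dd\sigma .
\]
We have $\kappa>0$, since the integral is continuous in $\omega$ and
$|\omega\cdot\sigma|<1$ for $\sigma\ne\pm\omega$. By rotation, $\kappa$
does not depend on $e_1$.

\begin{lem}[Angular averaging]
  \label{lem:povzner}
  Let $W:[0,+\infty)\to\R$ be non-decreasing. For $v\neq v_*$,
  \begin{multline*}
    \int_{\Sph}\Big(\jap{v'}^2W(|v'|)+\jap{v'_*}^2W(|v'_*|)\Big)
    b(\cos\theta)\dd\sigma \\
    \le \big(\jap{v}^2+\jap{v_*}^2\big)
    \Big[W(\rho)-\kappa\big(W(\rho)-W(\rho/\sqrt2)\big)\Big].
  \end{multline*}
\end{lem}

\begin{proof}
  Put $E:=\jap{v}^2+\jap{v_*}^2$ and
  $\mu:=\min\{\jap{v'}^2,\jap{v'_*}^2\}$. Since
  $|v'|^2+|v'_*|^2=\rho^2$, the larger outgoing speed is at most $\rho$
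  and the smaller is at most $\rho/\sqrt2$. Hence
  \[
    \jap{v'}^2W(|v'|)+\jap{v'_*}^2W(|v'_*|)
    \le E\,W(\rho)-\mu\,\big(W(\rho)-W(\rho/\sqrt2)\big).
  \]
  Write $v+v_*=|v+v_*|\,\omega$ with $\omega\in\Sph$. Expanding
  $|v'|^2$ and $|v'_*|^2$, and using
  $|v-v_*|\,|v+v_*|\le\rho^2\le E$, we find
  \[
    \mu=\frac E2-\frac{|v-v_*|\,|v+v_*|}{2}\,|\omega\cdot\sigma|
    \ge\frac E2\big(1-|\omega\cdot\sigma|\big).
  \]
  Thus $\int\mu\,b(\cos\theta)\dd\sigma\ge\kappa E$, and the lemma
  follows.
\end{proof}

\begin{lem}[Estimate on the collision operator]
  \label{lem:collision}
  Let $0\le f\in L^1(\jap{v}^2)$, and let $W$ be non-decreasing with
  $W(r)=N$ for all large $r$. Then
  \begin{equation}
    \label{eq:collision}
    \int_{\R^d}Q(f,f)\,\jap{v}^2\big(W(|v|)-N\big)\dd v
    \le\int_{\R^d}f\,\jap{v}^2\,(G-\kappa D)\dd v,
  \end{equation}
  where $G$ and $D$ are the non-negative functions
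  \begin{align*}
    G(v)&:=\int_{\R^d}f_*\,|v-v_*|^\beta
           \big(W(\rho)-W(|v|)\big)\dd v_*,\\
    D(v)&:=\int_{\R^d}f_*\,|v-v_*|^\beta
           \big(W(\rho)-W(\rho/\sqrt2)\big)\dd v_* .
  \end{align*}
\end{lem}

\begin{proof}
  The functions $\psi:=\jap{v}^2(W(|v|)-N)$, $G$ and $D$ are bounded
  and compactly supported, so all integrals converge. By the usual weak
  form of $Q$, the left side of \eqref{eq:collision} equals
  \[
    \frac12\iiint ff_*\,|v-v_*|^\beta\,b(\cos\theta)\,
    (\psi'+\psi'_*-\psi-\psi_*)\dd\sigma\dd v_*\dd v .
  \]
  The terms containing $N$ cancel, as $\jap{v}^2$ is a collision
  invariant. Now apply Lemma~\ref{lem:povzner}. The terms with the
  factor $\jap{v}^2$ give half of the right side of
  \eqref{eq:collision}. Those with the factor $\jap{v_*}^2$ give the
  other half, on exchanging $v$ and $v_*$.
\end{proof}

\section{Proof of the main theorems}
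\label{sec:proof}

Given $K,\alpha,N>0$, we treat two cases together:
\begin{align*}
  &\text{(creation)} && s=\beta, && \tau(t):=1-e^{-Kt};\\
  &\text{(propagation)} && s\in[\beta,2], && \tau(t):=1.
\end{align*}
Set $z:=\alpha\tau$ and $\lambda:=\tau e^{Kt}$, so that
$\lambda'=Ke^{Kt}$ in both cases. The quantity to be estimated is
\begin{equation}
  \label{eq:def-Y}
  Y(t):=\int_{\R^d}f(t,v)\,\jap{v}^2\,W(t,|v|)\dd v,
  \qquad
  W(t,r):=\min\big\{\lambda(t)\,e^{z(t)r^s},\,N\big\}.
\end{equation}
It is finite because $W\le N$. We shall use the constants
\[
  \delta:=1-\Big(\frac45\Big)^{\beta},\qquad
  c:=\frac{\kappa\,m_0}{8}\big(1-e^{-\delta}\big),\qquad
  \alpha_K:=\min\Big\{\frac{m_0}{8m},\,
  \Big(\frac{c}{6K}\Big)^{2/\beta}\Big\}<1 .
\]

\begin{lem}
  \label{lem:key}
  Let $f$ be an energy-conserving solution. Let $Y_0\ge0$,
  $K:=Y_0+6em$ and $0<\alpha\le\alpha_K$. If $Y(0)\le Y_0$, then
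  \begin{equation}
    \label{eq:key}
    Y(t)\le Y_0+6em\,\big(e^{Kt}-1\big)\quad\text{for all }t\ge0 .
  \end{equation}
\end{lem}

\begin{proof}
  By conservation of mass and energy,
  $Y=Nm+\int f\jap{v}^2(W-N)\dd v$. Differentiating this
  (Lemma~\ref{lem:derivative}) and using Lemma~\ref{lem:collision}, we
  obtain for $t>0$
  \begin{equation}
    \label{eq:Y-prime}
    Y'\le\int_{\R^d}f\,\jap{v}^2\,
    \big(\partial_tW+G-\kappa D\big)\dd v .
  \end{equation}
  We drop $t$ from the notation and compare each of the three terms
  with
  \[
    g(v):=e^{z|v|^s}\,\mathbf 1_{\{W(|v|)<N\}} .
  \]

  \smallskip\noindent\emph{Step 1: the positive terms.} For almost
  every $v$ we have $\partial_tW=(\lambda'+\lambda z'|v|^s)\,g$. In the
  propagation case $z'=0$. In the creation case $\lambda z'=Kz$ and
  $s=\beta$. So in both cases
  \begin{equation}
    \label{eq:time}
    \partial_tW\le Ke^{Kt}\,\big(1+z|v|^\beta\big)\,g .
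  \end{equation}
  Next, we claim that
  \begin{equation}
    \label{eq:submult}
    W(\rho)-W(|v|)\le g(v)\,\big(W(|v_*|)-\lambda\big)
    \le g(v)\,W(|v_*|)\,\big(1-e^{-z|v_*|^s}\big).
  \end{equation}
  If $W(|v|)=N$, all three expressions vanish. Otherwise
  $W(|v|)=\lambda g(v)$, and $W(\rho)\le g(v)W(|v_*|)$ because
  $\rho^s\le|v|^s+|v_*|^s$ and $g(v)\ge1$. This gives the first
  inequality. The second follows from
  $W(|v_*|)\le\lambda e^{z|v_*|^s}$. Since $1-e^{-x}\le\min\{x,1\}$ and
  $\beta,s\le2$,
  \[
    |v-v_*|^\beta\big(1-e^{-z|v_*|^s}\big)
    \le2|v|^\beta z|v_*|^s+2|v_*|^\beta
    \le2\jap{v_*}^2\big(1+z|v|^\beta\big).
  \]
  Integrating \eqref{eq:submult} against $f_*|v-v_*|^\beta$ therefore
  gives
  \begin{equation}
    \label{eq:gain}
    G\le2Y\,\big(1+z|v|^\beta\big)\,g .
  \end{equation}

  \smallskip\noindent\emph{Step 2: the negative term.} We show that
  \begin{equation}
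    \label{eq:loss}
    \kappa D\ge c\,\lambda\,|v|^\beta g
    \qquad\text{when } z|v|^s\ge1 .
  \end{equation}
  As $D\ge0$, we may assume $g(v)>0$, so that $W(|v|)=\lambda g$. We
  keep in $D$ only the velocities $|v_*|\le|v|/2$. They carry mass at
  least $m_0-4m_2/|v|^2\ge m_0/2$, because
  $|v|^2\ge|v|^s\ge1/\alpha\ge8m/m_0$. For them
  $|v-v_*|^\beta\ge|v|^\beta/4$ and $\rho/\sqrt2\le\frac45|v|$, so
  \[
    W(\rho)-W(\rho/\sqrt2)
    \ge\lambda e^{z|v|^s}-\lambda e^{(1-\delta)z|v|^s}
    \ge\big(1-e^{-\delta}\big)\lambda g .
  \]
  The product of these three lower bounds gives \eqref{eq:loss}.

  \smallskip\noindent\emph{Step 3: comparison.} Consider a time $t>0$
  at which $Y\le Ke^{Kt}$. By \eqref{eq:time} and \eqref{eq:gain},
  \[
    \partial_tW+G\le3Ke^{Kt}\,\big(1+z|v|^\beta\big)\,g .
  \]
  Note that $\tau|v|^\beta=(\tau|v|^s)^{\beta/s}$, since $s=\beta$ or
  $\tau=1$. If $z|v|^s\ge1$, it follows that
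  $\tau|v|^\beta\ge\alpha^{-\beta/s}\ge\alpha^{-\beta/2}$. Then
  $1+z|v|^\beta\le2\alpha^{\beta/2}\tau|v|^\beta$, and by
  \eqref{eq:loss}
  \[
    \partial_tW+G\le6K\alpha^{\beta/2}\,\lambda\,|v|^\beta g
    \le\kappa D .
  \]
  If $z|v|^s<1$, then $z|v|^\beta\le\alpha^{1-\beta/s}\le1$ and
  $g\le e$, so $\partial_tW+G\le6eKe^{Kt}$. Inserting both bounds in
  \eqref{eq:Y-prime}, we have shown that
  \[
    Y(t)\le Ke^{Kt}\quad\Longrightarrow\quad Y'(t)\le6em\,Ke^{Kt}.
  \]
  Now $Y$ is continuous and $Y(0)<K$. So \eqref{eq:key} holds up to and
  including the first time at which $Y=Ke^{Kt}$. The right side of
  \eqref{eq:key} is strictly less than $Ke^{Kt}$, hence there is no
  such time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:creation}]
  In the creation case $\lambda=e^{Kt}-1$ and $Y(0)=0$. Apply
  Lemma~\ref{lem:key} with $Y_0=0$, $K=6em$ and $\alpha=\alpha_K$. These
  do not depend on $N$. Let $N\to\infty$ by monotone convergence and
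  divide by $\lambda$. For $t>0$ this gives
  \[
    \int_{\R^d}f(t,v)\,\jap{v}^2
    \exp\big(\alpha_K(1-e^{-Kt})|v|^\beta\big)\dd v\le6em,
  \]
  and for $t=0$ the bound is trivial. By concavity and monotonicity,
  $1-e^{-Kt}\ge(1-e^{-K})\min\{t,1\}$. The theorem follows with
  $a=(1-e^{-K})\,\alpha_K$ and $C=6em$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:propagation}]
  In the propagation case $\lambda=e^{Kt}$. Take
  \[
    Y_0:=C_0\sup_{r\ge0}\,(1+r^2)\,e^{a_0(1-r^\beta)/2},\qquad
    K:=Y_0+6em,\qquad \alpha:=\min\{a_0/2,\alpha_K\}.
  \]
  Since $r^s\ge r^\beta-1$, assumption \eqref{eq:initial} gives
  $Y(0)\le\int f_0\jap{v}^2e^{a_0|v|^s/2}\dd v\le Y_0$ for every $N$.
  Lemma~\ref{lem:key} then yields $Y(t)\le Ke^{Kt}$. Letting
  $N\to\infty$ and dividing by $\lambda$ proves the theorem with
  $a=\alpha$ and $C=K$.
\end{proof}

\begin{rem}
  The creation of polynomial moments is now a corollary. For $p>0$ the
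  function $x^{p/\beta}e^{-x}$ is bounded on $[0,+\infty)$, so
  Theorem~\ref{thm:creation} gives
  $m_{2+p}(t)\le C_p\max\{1,t^{-p/\beta}\}$. This is the rate found in
  \cite{LM}.
\end{rem}

\appendix

\section{A technical tool on time derivatives}

\begin{lem}
  \label{lem:derivative}
  For an energy-conserving solution, the function $Y$ in
  \eqref{eq:def-Y} is continuous on $[0,+\infty)$ and differentiable on
  $(0,+\infty)$, with
  \[
    Y'=\int_{\R^d}f\,\jap{v}^2\,\partial_tW\dd v
    +\int_{\R^d}Q(f,f)\,\jap{v}^2\,(W-N)\dd v .
  \]
\end{lem}

\begin{proof}
  As $m$ is constant and $f$ is continuous in $L^1$, dominated
  convergence gives
  \[
    \int_{\R^d}\jap{v}^2\,|f(t)-f(t_0)|\dd v
    =2\int_{\R^d}\jap{v}^2\,\big(f(t_0)-f(t)\big)_+\dd v
    \longrightarrow0\quad\text{as }t\to t_0 .
  \]
  Since $W$ is bounded and continuous, $Y$ is continuous. It also
  follows that $Q(f,f)$ is continuous in time with values in $L^1$, so
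  $f\in C^1([0,+\infty);L^1)$.

  Write $Y=Nm+\int f\psi\dd v$ with $\psi:=\jap{v}^2(W-N)$. On a
  compact interval of positive times, $\lambda$ and $z$ are smooth and
  bounded away from zero. There $\psi$ vanishes outside a fixed ball,
  is bounded, and is Lipschitz in $t$ uniformly in $v$. At each $t>0$
  the derivative $\partial_t\psi$ exists outside the null set
  $\{v:\lambda e^{z|v|^s}=N\}$. By dominated convergence the product
  rule applies to $\int f\psi\dd v$, and it gives the stated formula.
\end{proof}

\end{document}
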